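# Twist automorphisms on quantum open Richardson varieties and dual canonical bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a twist automorphism on the quantized coordinate ring of every open Richardson variety of symmetrizable Kac–Moody type, and prove that it permutes the dual canonical basis. For unipotent cells it is the automorphism of Kimura and Oya. In finite type its classical limit is the twist of Galashin and Lam.

We also prove that the localized category $\widetilde{\mathscr C}_{w,v}$ of Kashiwara–Kim–Oh–Park is rigid for every quiver Hecke algebra, and that its duality categorifies the twist.

## 1. Introduction

### 1.1. Twist automorphisms on unipotent cells

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with Weyl group $W$. The twist automorphism of a unipotent cell $N_-^w$ goes back to Berenstein, Fomin and Zelevinsky [BFZ, BZ]. Kimura and Oya quantized it and proved that it permutes the dual canonical basis [KO, Theorem 6.1].

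Their theorem has been developed in two directions. Kashiwara–Kim–Oh–Park categorified the quantum unipotent cell by a rigid category $\widetilde{\mathscr C}_w$ [KKOP1, KKOP2], and Ishibashi–Oya identified its duality with the twist [IO, Theorem B.22] (see also [JP]). On the cluster side, Qin identified the dual canonical basis with the common triangular basis [Q1] and constructed such bases for braid varieties [Q2]. Kimura–Qin–Wei studied twists of general cluster algebras [KQW], and Jung–Oh extended the Kimura–Oya formula to positive braids [JO, Section 10]. These extensions start from a quantum seed.

### 1.2. Open Richardson varieties

For $v\le w$ in $W$, the open Richardson variety $\mathring X_w^v$ is the intersection of the Schubert cell $\mathring X_w$ with the opposite cell $\mathring X^v$. Unipotent cells are the case $v=e$. Leclerc described its coordinate ring by doubly invariant functions in type ADE [Le], and Galashin–Lam constructed its twist in finite type [GL]. Its quantization was studied by Lenagan–Yakimov [LY]. Kac–Moody types matter even for finite dimensional groups, since braid varieties can be studied through Richardson varieties of larger Kac–Moody groups [BH].

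Kashiwara–Kim–Oh–Park attached a monoidal category $\widetilde{\mathscr C}_{w,v}$ to $\mathring X_w^v$, described it as a localization in two ways, and proved that it is right rigid [KKOP0, KKOP2, KKOP3]. Seeds in this category are constructed in [Bi, KKOP4]. In type ADE, Bi identifies its Grothendieck ring with a quantum cluster algebra. Simple modules give the dual canonical basis for symmetric quiver Hecke algebras in characteristic zero, but not in general.

### 1.3. Main results

We prove the following for every symmetrizable $\mathfrak g$ and all $v\le w$.

1. The quantum open Richardson variety $\mathbf A_q[\mathring X_w^v]$ has a dual canonical basis. There are two isomorphisms of De Concini–Procesi type onto it from a localized doubly invariant subalgebra, and both respect dual canonical bases (Theorem 4.4).
2. Comparing them gives a twist automorphism $\eta_{w,v}$ which permutes the dual canonical basis (Theorem 5.1). The case $v=e$ is the theorem of Kimura–Oya. In finite type, $\eta_{w,v}$ quantizes the Galashin–Lam twist (Corollary 5.2).
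3. For every quiver Hecke algebra over any field, $\widetilde{\mathscr C}_{w,v}$ is rigid. Up to grading shifts, $\eta_{w,v}$ sends the class of a simple object to the class of its left dual (Theorem 6.1).

To our knowledge, neither (2) in this generality nor the left rigidity in (3) was known.

The description of charts by matrix coefficients follows Joseph [J] and [KO, Section 5]. The use of bases to reduce a quantum statement to $q=1$ is taken from the proof of [KO, Theorem 4.13]. The isomorphisms in (1) are counterparts, for dual canonical bases, of the equivalences in [KKOP2, KKOP3], which we do not use to prove them.

### 1.4. Outline of the paper

Section 2 proves a splitting property at $q=1$. Section 3 transfers it to generic $q$, using a class of bases that contains the dual canonical basis. Sections 4 and 5 prove (1) and (2) for every basis in this class. Section 6 shows that simple modules give such a basis, and deduces (3).

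### 1.5. Further work

We do not compare $\eta_{w,v}$ with the cluster twists of [KQW, JO]. Nor do we extend the results of [KO] on syzygies and periodicity.

### 1.6. Basic notation

We use the root datum of [KO], with weight lattice $P$, dominant weights $P_+$, cones $Q_\pm$ in the root lattice, roots $\Delta_\pm$, and $(\alpha_i,\alpha_i)\in2\mathbb Z_{>0}$. We fix $v\le w$.

"For large $\lambda$" means for all $\lambda$ in some translate $\lambda_0+P_+$. The graded dual of $M$ is $M^\star$. We write $a\doteq b$ if $a=q^mb$ for some $m\in\mathbb Z$. The anti-involution $\varphi$ exchanges $e_i$ with $f_i$ and fixes the Cartan part.

## 2. Preliminaries (1): Kac–Moody Lie algebras

In this section $q=1$ and the ground field is $\mathbb Q$.

### 2.1. Matrix coefficients

Let $V(\lambda)$ be the irreducible module of highest weight $\lambda\in P_+$. For $x\in W$, let $u_{x\lambda}$ be the extremal vector obtained from $u_\lambda$ by divided powers of the $f_i$. Put
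$$S_\lambda=V(\lambda)^\star,\qquad S=\bigoplus_{\lambda\in P_+}S_\lambda,\qquad A=U(\mathfrak n_-)^\star .$$
The product of $S$ is dual to the embeddings $V(\lambda+\mu)\to V(\lambda)\otimes V(\mu)$ given by $u_{\lambda+\mu}\mapsto u_\lambda\otimes u_\mu$. The algebra $A$ is a polynomial ring.

A functional supported on the weight space of weight $\xi$ is said to have *weight* $\xi$. Elements of $S_\lambda$ have *degree* $\lambda$. Let $c_{x\lambda}\in S_\lambda$ be the element of weight $x\lambda$ with value $1$ on $u_{x\lambda}$.

Define algebra homomorphisms $r_x,l_x:S\to A$ by
$$r_x(c)(y)=c(yu_{x\lambda}),\qquad l_x(c)(y)=c(\varphi(y)u_{x\lambda})\qquad(c\in S_\lambda).\tag{2.1}$$
Set
$$\begin{gathered}A^v=r_v(S),\qquad A_w=l_w(S),\qquad A_{w,v}=A_w\cap A^v,\\ J^v=\bigoplus_\lambda\ker(r_v|_{S_\lambda}),\qquad J_w=\bigoplus_\lambda\ker(l_w|_{S_\lambda}),\\ D_\lambda=r_v(c_{w\lambda})=l_w(c_{v\lambda})\in A_{w,v}.\end{gathered}\tag{2.2}$$
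Since $v\le w$, we have $u_{v\lambda}\in U(\mathfrak n_+)u_{w\lambda}$, and so $D_\lambda\ne0$.

The Lie algebra $\mathfrak g$ acts on $S$ from the right by $(c\cdot y)(u)=c(yu)$. The ideal $J^v$ is $\mathfrak n_-$-stable, and $J_w$ is $\mathfrak n_+$-stable.

Put $\mathfrak u_x=\bigoplus_{\alpha\in x\Delta_-}\mathfrak g_\alpha$ and $\mathfrak u_x^\pm=\mathfrak u_x\cap\mathfrak n_\pm$. The vector $u_{x\lambda}$ is a highest weight vector for the positive system $x\Delta_+$. Hence $U(\mathfrak u_x)\to V(\lambda)$, $y\mapsto yu_{x\lambda}$, is onto, and it is injective on any given weight space for large $\lambda$. Also $U(\mathfrak n_\pm)u_{x\lambda}=U(\mathfrak u_x^\pm)u_{x\lambda}$.

**Lemma 2.1.** *The subspace $A_w$ is the annihilator of $\mathfrak u_w^-U(\mathfrak n_-)$, and $A^v$ is the annihilator of $U(\mathfrak n_-)\varphi(\mathfrak u_v^+)$. Consequently, for $c\in S_\lambda$,*
$$r_v(c)\in A_w\iff c\cdot\mathfrak u_w^-\subset J^v,\qquad l_w(c)\in A^v\iff c\cdot\mathfrak u_v^+\subset J_w .$$

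*Proof.* We have $\mathfrak n_\pm=\mathfrak u_x^\pm\oplus\varphi(\mathfrak u_x^\mp)$, and the second summand kills $u_{x\lambda}$. By the PBW theorem, the elements of $U(\mathfrak n_\pm)$ that kill every $u_{x\lambda}$ form $U(\mathfrak n_\pm)\varphi(\mathfrak u_x^\mp)$. This gives the first assertion.

The second follows from $r_v(c)(zy)=r_v(c\cdot z)(y)$ for $z\in\mathfrak n_-$, and $l_w(c)(y\varphi(z))=l_w(c\cdot z)(y)$ for $z\in\mathfrak n_+$. ∎

### 2.2. A splitting property

The next lemma is an algebraic form of the Kazhdan–Lusztig product decomposition of a translated big cell.

**Lemma 2.2.** *Let $(x,\mathfrak m,\mathfrak p,K,J)$ be either $(w,\mathfrak u_w^-,\mathfrak u_w^+,J_w,J^v)$ or $(v,\mathfrak u_v^+,\mathfrak u_v^-,J^v,J_w)$. Let $c\in S_\mu$. For large $\lambda$ the following hold.*

1. *$c_{x\lambda}c\in S^{\mathfrak m}+K$, where $S^{\mathfrak m}$ denotes the invariants.*
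2. *If $c\in K$ and $c\cdot\mathfrak m\subset J$, then $c_{x\lambda}c\in J$.*

*Proof.* Put $E=U(\mathfrak u_x)^\star$. Define $\theta:S\to E$ by $\theta(a)(y)=a(yu_{x\lambda})$ for $a\in S_\lambda$. This is a $\mathfrak u_x$-equivariant algebra homomorphism with $\theta(c_{x\lambda})=1$. It is injective on each $S_\lambda$, and any element of $E$ lies in $\theta(S_\lambda)$ for large $\lambda$. An element $a\in S_\lambda$ lies in $K$ exactly when $\theta(a)$ vanishes on $U(\mathfrak p)$.

Multiplication $U(\mathfrak m)\otimes U(\mathfrak p)\to U(\mathfrak u_x)$ is an isomorphism of graded coalgebras and of left $\mathfrak m$-modules. Thus $E=H\otimes E'$ as algebras, where $H=U(\mathfrak m)^\star$ and $E'=U(\mathfrak p)^\star$, and $\mathfrak m$ acts on the first factor. The invariants are $1\otimes E'$. The annihilator of $U(\mathfrak p)$ is the complementary subspace $H_+\otimes E'$, where $H_+$ is the augmentation ideal. Decomposing $\theta(c)$ accordingly and lifting both terms to $S_{\lambda+\mu}$ proves (1).

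Let $\{y_k\}$ be a homogeneous basis of $U(\mathfrak m)$ with $y_0=1$, and let $\{h_k\}$ be the dual basis. The coproduct of $h\in H$ is $\sum h_k\otimes h\cdot y_k$. So the antipode $s$ of $H$ satisfies $\sum s(h_k)(h\cdot y_k)=h(1)$. If $\theta(c)\in H_+\otimes E'$, this gives a finite sum
$$\theta(c)=-\sum_{k\ne0}(s(h_k)\otimes1)\,\theta(c\cdot y_k).$$
Lift the coefficients $-s(h_k)\otimes1$ to $a_k\in S_\lambda$. Then $c_{x\lambda}c=\sum_{k\ne0}a_k(c\cdot y_k)$. This lies in $J$, because $J$ is an $\mathfrak m$-stable ideal containing $c\cdot\mathfrak m$. ∎

**Proposition 2.3.**

1. *$A_w\cap r_v(J_w)=0$ and $A^v\cap l_w(J^v)=0$.*
2. *For $c\in S_\mu$ and large $\lambda$,*
$$r_v(c_{w\lambda}c)\in A_{w,v}+r_v(J_w),\qquad l_w(c\,c_{v\lambda})\in A_{w,v}+l_w(J^v).$$

*Proof.* Since $r_v(c_{v\lambda})=1$, any element of $r_v(J_w)$ equals $r_v(c)$ with $c\in J_w$ of a single degree. If it lies in $A_w$, Lemmas 2.1 and 2.2(2) give $c_{w\lambda}c\in J^v$. Then $D_\lambda r_v(c)=0$, so $r_v(c)=0$. The second equality follows in the same way from the other case of Lemma 2.2.

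By Lemma 2.1, $r_v(S^{\mathfrak u_w^-})$ and $l_w(S^{\mathfrak u_v^+})$ lie in $A_{w,v}$. So (2) follows from Lemma 2.2(1). ∎

## 3. Preliminaries (2): Quantized enveloping algebras and canonical bases

### 3.1. Quantum matrix coefficients

Let $U_q$ be the quantized enveloping algebra over $\mathbb Q(q)$, with
$$\Delta(e_i)=e_i\otimes t_i^{-1}+1\otimes e_i,\qquad\Delta(f_i)=f_i\otimes1+t_i\otimes f_i .$$
From now on $V(\lambda)$, $S$ and $c_{x\lambda}$ refer to $U_q$, and $A=(U_q^-)^\star$.

The product of $A$ is dual to the homomorphism $y\mapsto\sum y_{(1)}\otimes y_{(2)}$ with $f_i\mapsto f_i\otimes1+1\otimes f_i$. Here $U_q^-\otimes U_q^-$ has the product
$$(y_1\otimes y_2)(y_1'\otimes y_2')=q^{-(\operatorname{wt}y_2,\operatorname{wt}y_1')}y_1y_1'\otimes y_2y_2'.$$
The Lusztig pairing identifies the algebra $A$ with $U_q^-$, which is a domain.

We keep the definitions (2.1) and (2.2), and again $D_\lambda\neq0$. If $c=(u,\cdot)$ for the contravariant form, then in the notation of [KO]
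$$r_v(c)=D_{u,u_{v\lambda}},\qquad l_w(c)=D_{u_{w\lambda},u},\qquad D_\lambda=D_{w\lambda,v\lambda}.$$

**Lemma 3.1.** *Let $c\in S_\lambda$ and $c'\in S_\mu$ have weights $\xi$ and $\zeta$. Then*
$$r_x(cc')=q^{(x\lambda,x\mu-\zeta)}r_x(c)r_x(c'),\qquad l_x(cc')=q^{(x\mu,x\lambda-\xi)}l_x(c)l_x(c').$$

*Proof.* For weight vectors $m,m'$, induction on the length of a monomial $y\in U_q^-$ gives
$$y(m\otimes m')=\sum q^{-(\operatorname{wt}y_{(2)},\operatorname{wt}m)}y_{(1)}m\otimes y_{(2)}m',$$
$$\varphi(y)(m\otimes m')=\sum q^{(\operatorname{wt}y_{(1)},\operatorname{wt}m')}\varphi(y_{(1)})m\otimes\varphi(y_{(2)})m'.$$
The identity $\Delta(f_i^{(n)})=\sum_{a+b=n}q_i^{-ab}f_i^{(a)}t_i^b\otimes f_i^{(b)}$ shows that $u_{x(\lambda+\mu)}$ maps to $u_{x\lambda}\otimes u_{x\mu}$. Apply the two formulas to this vector. ∎

Thus $A^v,A_w$ are subalgebras and $J^v,J_w$ are two-sided ideals. Moreover
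$$r_v(c\,c_{v\lambda})=r_v(c),\qquad l_w(c_{w\lambda}c)=l_w(c),\qquad c_{x\lambda}c_{x\mu}=c_{x(\lambda+\mu)}.\tag{3.1}$$
For $c$ of degree $\mu$ and weight $\zeta$, we also obtain
$$\begin{aligned}c_{v\lambda}c&\equiv q^{(v\lambda,v\mu-\zeta)}c\,c_{v\lambda}\pmod{J^v},\\ c\,c_{w\lambda}&\equiv q^{(w\lambda,w\mu-\zeta)}c_{w\lambda}c\pmod{J_w}.\end{aligned}\tag{3.2}$$

### 3.2. Admissible bases

Put $\mathcal A=\mathbb Q[q^{\pm1}]$. Let $A_{\mathcal A}\subset A$ be the lattice dual to the divided power form $U^-_{\mathcal A}$.

**Definition 3.2.** A homogeneous $\mathcal A$-basis $\mathbf B$ of $A_{\mathcal A}$ is *admissible* if each $S_\lambda$ has a basis $\mathbf B(\lambda)$ with the following property. For every $x\in W$, each of $r_x$ and $l_x$ maps $\mathbf B(\lambda)$ into $\mathbf B\cup\{0\}$, and is injective on the elements that it does not kill.

**Lemma 3.3.** *Suppose that $r_e(\mathbf B(\lambda))\subset\mathbf B$ and that $\mathbf B$ satisfies the following condition.*

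(P) *If $b\in\mathbf B$ and $n$ is maximal with $b(\,\cdot\,f_i^n)\ne0$, then $b(\,\cdot\,f_i^{(n)})\in\mathbf B$. For fixed $i$ and $n$, this element determines $b$.*

*Then every $r_x$ has the property in Definition 3.2.*

*Proof.* Use induction on the length of $x$, noting that $r_e$ is injective on $S_\lambda$. If $s_ix>x$ and $n=\langle h_i,x\lambda\rangle$, then
$$r_{s_ix}(b)=r_x(b)(\,\cdot\,f_i^{(n)}),\qquad r_x(b)(\,\cdot\,f_i^{n+1})=0.$$
Now apply (P). ∎

**Proposition 3.4.** *The dual canonical basis $\mathbf B^{\rm up}$ is admissible.*

*Proof.* Let $\mathbf B(\lambda)$ be dual to the canonical basis of $V(\lambda)$. The inclusion $r_e(\mathbf B(\lambda))\subset\mathbf B^{\rm up}$ and the required property of $l_x$ are results of Kashiwara and Lusztig, stated in this form in [KO, Propositions 3.44 and 3.46]. Condition (P) is [Ka, Lemma 5.1.1]. ∎

In the rest of Sections 3–5, $\mathbf B$ is any admissible basis. The ideals $J^v$ and $J_w$ are spanned by subsets of $\bigsqcup_\lambda\mathbf B(\lambda)$. Hence each of
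$$A^v,\quad A_w,\quad A_{w,v},\quad r_v(J_w),\quad l_w(J^v)\tag{3.3}$$
is spanned by a subset of $\mathbf B$.

Let $b\in\mathbf B(\mu)$ and $\lambda\in P_+$. If $b\notin J_w$, then (3.1) shows that there is a unique $b'\in\mathbf B(\lambda+\mu)$ with $l_w(b')=l_w(b)$. If $b\notin J^v$, there is likewise a unique $b''\in\mathbf B(\lambda+\mu)$ with $r_v(b'')=r_v(b)$. In the respective cases,
$$c_{w\lambda}b\equiv b'\pmod{J_w},\qquad b\,c_{v\lambda}\equiv b''\pmod{J^v}.\tag{3.4}$$

### 3.3. Specialization

An element $c\in S_\lambda$ is integral on $U^-_{\mathcal A}u_\lambda$ exactly when $r_e(c)\in A_{\mathcal A}$. So $\mathbf B(\lambda)$ is an $\mathcal A$-basis of the lattice of such elements. Therefore $\mathbf B$ and $\mathbf B(\lambda)$ specialize to bases of the spaces of Section 2.

The matrices of $r_x$ and $l_x$ in these bases do not depend on $q$. In particular, *the spaces (3.3) are spanned by the same subsets of $\mathbf B$ at generic $q$ and at $q=1$.*

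**Proposition 3.5.** *Both assertions of Proposition 2.3 hold over $\mathbb Q(q)$.*

*Proof.* Assertion (1) says that certain subsets of $\mathbf B$ are disjoint, so it follows from the case $q=1$.

For (2), we may take $c=b\in\mathbf B(\mu)$. The first inclusion is clear if $b\in J_w$. Otherwise (3.4) holds with the same $b'$ at generic $q$ and at $q=1$. In both settings the inclusion is equivalent to $r_v(b')\in A_{w,v}+r_v(J_w)$. Since $r_v(b')\in\mathbf B\cup\{0\}$, this condition is the same in both settings. The second inclusion follows in the same way using $b''$. ∎

**Lemma 3.6.** *The space $A_w$ is the annihilator of all $(U_q^-)_{-\beta}U_q^-$ with $\beta\in Q_+\setminus wQ_-$. The space $A^v$ is the annihilator of all $U_q^-(U_q^-)_{-\beta}$ with $\beta\in Q_+\setminus vQ_+$.*

*Proof.* The weights of $V(\lambda)$ lie in $x\lambda+xQ_-$ for every $x$. Hence $A_w$ and $A^v$ lie in these annihilators. At $q=1$ equality holds by Lemma 2.1.

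In each weight, the dimension of the annihilator at generic $q$ is at most its dimension at $q=1$. The dimensions of $A_w$ and $A^v$ do not change. This proves equality. ∎

## 4. Quantum open Richardson varieties and the De Concini–Procesi isomorphisms

### 4.1. Quantum open Richardson varieties

Put $\overline S=S/(J_w+J^v)$. By (3.1) and (3.2), the elements $q^mc_{w\lambda}c_{v\mu}$ form a multiplicative set $\Sigma$ in $\overline S$, and they commute with homogeneous elements up to powers of $q$. Thus $\overline S[\Sigma^{-1}]$ exists, and the kernel of $\overline S\to\overline S[\Sigma^{-1}]$ is the $\Sigma$-torsion. The relations (3.2) hold for all homogeneous elements of the localization.

**Definition 4.1.** The *quantum open Richardson variety* $\mathbf A_q[\mathring X_w^v]$ is the degree zero part of $\overline S[\Sigma^{-1}]$.

At $q=1$, the ideals $J_w$ and $J^v$ define the closures of $\mathring X_w$ and $\mathring X^v$, and the nonvanishing of $\Sigma$ cuts out the intersection of the cells. For $v=e$ we obtain the quantum unipotent cell $\mathbf A_q[N_-^w]$, by the proof of [KO, Theorem 5.19].

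### 4.2. Dual canonical bases

**Proposition 4.2.** *The set $\mathbf B[\mathring X_w^v]$ of nonzero elements of the form*
$$c_{w\lambda}^{-1}\,b\,c_{v\mu}^{-1}\qquad(\lambda,\mu\in P_+,\ b\in\mathbf B(\lambda+\mu))$$
*is a basis of $\mathbf A_q[\mathring X_w^v]$. It is stable under $z\mapsto c_{w\nu}^{\mp1}\,z\,c_{v\nu}^{\pm1}$ for $\nu\in P_+$.*

*Proof.* The maps $c\mapsto c_{w\lambda}^{-1}c\,c_{v\mu}^{-1}$ identify $\mathbf A_q[\mathring X_w^v]$ with the direct limit of the spaces $\overline S_{\lambda+\mu}$ over pairs $(\lambda,\mu)$. The transition maps are $c\mapsto c_{w\lambda'}c\,c_{v\mu'}$.

The nonzero images of the elements of $\mathbf B(\lambda+\mu)$ form a basis of $\overline S_{\lambda+\mu}$. By (3.4), the transition maps send basis elements to basis elements or to zero. A linear relation in the limit holds at some stage, and there distinct nonzero elements are represented by distinct basis elements. This proves the first assertion.

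For the second, represent $z$ at a stage with $\lambda,\mu\in\nu+P_+$. ∎

For $\mathbf B=\mathbf B^{\rm up}$, we call $\mathbf B[\mathring X_w^v]$ the *dual canonical basis*.

### 4.3. De Concini–Procesi isomorphisms

**Lemma 4.3.** *There are algebra homomorphisms $j^+:A^v\to\mathbf A_q[\mathring X_w^v]$ and $j^-:A_w\to\mathbf A_q[\mathring X_w^v]$ with*
$$j^+(r_v(c))=c\,c_{v\lambda}^{-1},\qquad j^-(l_w(c))=c_{w\lambda}^{-1}c\qquad(c\in S_\lambda).$$
*The map $j^+$ preserves weights and kills $r_v(J_w)$. The map $j^-$ negates weights and kills $l_w(J^v)$.*

*Proof.* By (3.1), every element of $A^v$ is $r_v(c)$ with $c$ of a single degree. If $c\in S_\lambda$ and $c'\in S_\mu$ have the same image, then $c\,c_{v\mu}-c'c_{v\lambda}\in J^v$. So $j^+$ is well defined, and likewise $j^-$.

For arbitrary $c\in S_\lambda$ and $c'\in S_\mu$ of weights $\xi$ and $\zeta$, (3.2) gives
$$c\,c_{v\lambda}^{-1}c'c_{v\mu}^{-1}=q^{-(v\lambda,v\mu-\zeta)}cc'c_{v(\lambda+\mu)}^{-1},\qquad c_{w\lambda}^{-1}c\,c_{w\mu}^{-1}c'=q^{-(w\mu,w\lambda-\xi)}c_{w(\lambda+\mu)}^{-1}cc'.$$
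Comparison with Lemma 3.1 proves multiplicativity. The other assertions follow from the formulas. ∎

**Theorem 4.4.**

1. *For homogeneous $\phi\in A_{w,v}$ we have $D_\lambda\phi=q^{(w\lambda+v\lambda,\operatorname{wt}\phi)}\phi D_\lambda$. Hence the elements $q^mD_\lambda$ form an Ore set. Denote the localization by $\widetilde A_{w,v}$.*
2. *The restrictions of $j^+$ and $j^-$ to $A_{w,v}$ extend to algebra isomorphisms*
$$\iota^+,\iota^-:\widetilde A_{w,v}\xrightarrow{\ \sim\ }\mathbf A_q[\mathring X_w^v].$$
3. *The set*
$$\widetilde{\mathbf B}=\{q^{(v\lambda,\operatorname{wt}b+v\lambda-w\lambda)}D_\lambda^{-1}b\mid\lambda\in P_+,\ b\in\mathbf B\cap A_{w,v}\}$$
*is a basis of $\widetilde A_{w,v}$. Both $\iota^+$ and $\iota^-$ map it onto $\mathbf B[\mathring X_w^v]$.*

*Proof. Injectivity.* Let $\phi=r_v(c)\in A_{w,v}$ with $c$ homogeneous, and suppose $j^+(\phi)=0$. Then $c_{w\lambda}c\,c_{v\mu}\in J_w+J^v$ for some $\lambda,\mu$. Applying $r_v$ gives $D_\lambda\phi\in A_w\cap r_v(J_w)$. This intersection is zero by Proposition 3.5, so $\phi=0$.

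Similarly, if $\phi=l_w(c)\in A_{w,v}$ and $j^-(\phi)=0$, then applying $l_w$ gives $\phi D_\mu\in A^v\cap l_w(J^v)=0$.

The elements $j^+(D_\lambda)=c_{w\lambda}c_{v\lambda}^{-1}$ and $j^-(D_\lambda)=c_{w\lambda}^{-1}c_{v\lambda}$ are invertible, and $D_\lambda D_\mu\doteq D_{\lambda+\mu}$. Now (1) follows from (3.2), and we obtain injective homomorphisms $\iota^\pm$.

*Surjectivity.* Let $z=c_{w\lambda}^{-1}c\,c_{v\mu}^{-1}$, where $c\in S_{\lambda+\mu}$ is homogeneous. Replace $(\lambda,c)$ by $(\lambda+\nu,c_{w\nu}c)$ with $\nu$ large. By Proposition 3.5, we then have $r_v(c)\in\phi+r_v(J_w)$ for some $\phi\in A_{w,v}$. Thus $j^+(\phi)=c\,c_{v(\lambda+\mu)}^{-1}$, and $z\doteq\iota^+(D_\lambda^{-1}\phi)$.

Replacing $(\mu,c)$ by $(\mu+\nu,c\,c_{v\nu})$ instead, we may assume that $l_w(c)\in\psi+l_w(J^v)$ with $\psi\in A_{w,v}$. Then $z\doteq\iota^-(\psi D_\mu^{-1})$.

*Bases.* Let $b\in\mathbf B\cap A_{w,v}$. It is the image of a basis element of $S$ under $r_v$, and also the image of one under $l_w$. The elements $j^\pm(b)$ are nonzero, so they lie in $\mathbf B[\mathring X_w^v]$.

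Put $a=(v\lambda,\operatorname{wt}b+v\lambda-w\lambda)$. The element $c_{w\lambda}^{\mp1}j^\pm(b)$ has degree $\mp\lambda$ and weight $\pm(\operatorname{wt}b-w\lambda)$. Hence (3.2) gives
$$\iota^\pm(q^aD_\lambda^{-1}b)=q^a\,c_{v\lambda}^{\pm1}c_{w\lambda}^{\mp1}j^\pm(b)=c_{w\lambda}^{\mp1}\,j^\pm(b)\,c_{v\lambda}^{\pm1}.$$
By Proposition 4.2, each isomorphism maps the spanning set $\widetilde{\mathbf B}$ into the basis $\mathbf B[\mathring X_w^v]$. This proves (3). ∎

**Remark 4.5.** The dual bar involution $\sigma(\phi)(y)=\overline{\phi(\overline y)}$ fixes the elements of $\mathbf B^{\rm up}$. It satisfies $\sigma(\phi\psi)=q^{(\operatorname{wt}\phi,\operatorname{wt}\psi)}\sigma(\psi)\sigma(\phi)$ [KO, Section 3.2]. Thus
$$\sigma'(\phi)=q^{-(\operatorname{wt}\phi,\operatorname{wt}\phi)/2}\sigma(\phi)$$
is a ring anti-automorphism, and both maps extend to $\widetilde A_{w,v}$. For $b\in\mathbf B^{\rm up}\cap A_{w,v}$ and $a$ as above, Theorem 4.4(1) gives $\sigma(D_\lambda^{-1}b)=q^{2a}D_\lambda^{-1}b$. So $\sigma$ fixes every element of $\widetilde{\mathbf B}^{\rm up}$.

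## 5. Twist automorphisms on quantum open Richardson varieties

Define the *twist automorphism* by
$$\eta_{w,v}=\iota^+\circ(\iota^-)^{-1}.$$
It does not depend on $\mathbf B$. From now on we identify $\widetilde A_{w,v}$ with $\mathbf A_q[\mathring X_w^v]$ by $\iota^+$, so that $\eta_{w,v}$ becomes $(\iota^-)^{-1}\circ\iota^+$.

**Theorem 5.1.** *Let $\mathfrak g$ be symmetrizable and let $v\le w$.*

1. *The map $\eta_{w,v}$ is a $\mathbb Q(q)$-algebra automorphism of $\mathbf A_q[\mathring X_w^v]$. It negates weights, commutes with $\sigma$, and permutes the dual canonical basis. More generally, it permutes $\mathbf B[\mathring X_w^v]$ for every admissible $\mathbf B$.*
2. *Let $u\in V(\lambda)$ be a weight vector such that $D_{u,u_{v\lambda}}$ and $D_{u_{w\lambda},u}$ lie in $A_{w,v}$. Then*
$$\eta_{w,v}(D_{u,u_{v\lambda}})=q^{-(v\lambda,\operatorname{wt}u-v\lambda)}\,D_{w\lambda,v\lambda}^{-1}\,D_{u_{w\lambda},u}.$$
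*In particular, $\eta_{w,v}(D_\lambda)=q^{(v\lambda,v\lambda-w\lambda)}D_\lambda^{-1}$.*
3. *For each $b\in\mathbf B\cap A_{w,v}$ there are $\lambda\in P_+$ and $\hat b\in\mathbf B(\lambda)$ with $r_v(\hat b)=b$ and $l_w(\hat b)\in\mathbf B\cap A_{w,v}$. Hence (2) determines $\eta_{w,v}$.*
4. *The automorphism $\eta_{w,e}$ is the twist $\eta_{w,q}$ of [KO].*

*Proof.* Part (1) follows from Lemma 4.3, Theorem 4.4 and Remark 4.5.

For (2), put $c=(u,\cdot)$. By (3.2),
$$\iota^+(r_v(c))=c\,c_{v\lambda}^{-1}=q^{(v\lambda,v\lambda-\operatorname{wt}u)}c_{v\lambda}^{-1}c=q^{(v\lambda,v\lambda-\operatorname{wt}u)}\iota^-(D_\lambda^{-1}l_w(c)).$$

For (3), write $b=r_v(b_0)$ with $b_0\in\mathbf B(\mu)$. Take $\nu$ large, and let $\hat b\in\mathbf B(\mu+\nu)$ be congruent to $b_0c_{v\nu}$ modulo $J^v$. Then $r_v(\hat b)=b$, and Proposition 3.5 gives
$$l_w(\hat b)\in A_{w,v}+l_w(J^v).$$
Since $j^+(b)\ne0$, the image of $\hat b$ in $\overline S[\Sigma^{-1}]$ is nonzero. Therefore $j^-(l_w(\hat b))\ne0$, so $l_w(\hat b)$ is an element of $\mathbf B$ outside $l_w(J^v)$. Both summands are spanned by subsets of $\mathbf B$, and hence $l_w(\hat b)\in A_{w,v}$.

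For $v=e$, the maps $\iota^+$ and $(\iota^-)^{-1}$ are given by the same formulas as $\iota_w$ and $\gamma_{w,q}$ in [KO, Theorems 4.13 and 5.19]. This proves (4). ∎

The $\mathcal A$-span of the dual canonical basis is the direct limit of the lattices in the spaces $\overline S_{\lambda+\mu}$. It is therefore a subalgebra that specializes to the ring of Definition 4.1 at $q=1$. By Theorem 5.1, the twist preserves it.

**Corollary 5.2.** *Let $\mathfrak g$ be finite dimensional, and let $g\mapsto g^T$ be the anti-automorphism of the corresponding complex group induced by $\varphi$. At $q=1$, the map $\eta_{w,v}$ is the pullback by*
$$\tau:\mathring X_w^v\to\mathring X_w^v,\qquad n\dot vB_+\mapsto y\,n^T\dot wB_+\quad(n\in N_-).$$
*Here $y$ is the unique element of $N_+\cap\dot vN_-\dot v^{-1}$ that moves $n^T\dot wB_+$ into $\mathring X^v$. This is the right twist of [GL], with the two Borel subgroups exchanged.*

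*Proof.* Since $n\dot vB_+\in\mathring X_w$, all $D_\lambda(n)$ are nonzero. So $n^T\dot wB_+$ lies in
$$\dot vN_-B_+/B_+\simeq(N_+\cap\dot vN_-\dot v^{-1})\times\mathring X^v.$$
This gives $y$, and the resulting point still lies in $\mathring X_w$.

By Lemma 2.1, every $\phi\in A_{w,v}$ at $q=1$ satisfies $\phi(ny^T)=\phi(n)$. Hence
$$\iota^-(\phi)(yn^T\dot wB_+)=\phi(ny^T)=\phi(n)=\iota^+(\phi)(n\dot vB_+),$$
which proves the first assertion.

Write $n^T\dot wB_+=hB_+$ with $h\in\dot vN_-$. The pre-twist of [GL, Section 2] sends $n\dot vB_+$ to $B_+h$. Since $yh\in N_-\dot v\cap\dot vN_-$, their chiral map sends $B_+h$ to $yhB_+$. Their twist is this composite. ∎

## 6. Quantum twist automorphisms and quiver Hecke algebras

### 6.1. Quiver Hecke algebras and localizations

Let $R$ be a quiver Hecke algebra of type $\mathfrak g$ over any field. Modules are finite dimensional and graded, and $\circ$ denotes convolution. We omit grading shifts in homomorphisms of modules.

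As in [KKOP2], the *right dual* $Y^\vee$ of an object $Y$ comes with an evaluation $Y\otimes Y^\vee\to\mathbf 1$ and a coevaluation $\operatorname{coev}_Y:\mathbf 1\to Y^\vee\otimes Y$. Then $Y$ is the *left dual* of $Y^\vee$. We use the following known results.

**(F1)** [KL, R, LV] The formula $[M](f_{\nu_1}\cdots f_{\nu_n})=\dim_qe(\nu)M$ identifies $\mathbb Q\otimes K(R\text{-gmod})$ with $A_{\mathcal A}$. The self-dual simple modules give a basis $\mathbf B^R$, which is fixed by $\sigma$ and satisfies (P). The contragredient duality reverses convolution products up to shift.

**(F2)** [KK, LV] Let $R^\lambda$ be the cyclotomic quotient, with the relation imposed on the last strand. The self-dual simple $R^\lambda$-modules give a basis of $r_e(S_\lambda)$, and hence a basis $\mathbf B^R(\lambda)$ of $S_\lambda$. The restriction functors $E_i$ and their exact left adjoints $F_i$ make the rational Grothendieck group at $q=1$ into $V(\lambda)$.

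Following [KKOP0], let $\mathscr C_{w,v}$ consist of the modules $M$ such that
$$e(\beta,*)M\ne0\Rightarrow\beta\in wQ_-,\qquad e(*,\beta)M\ne0\Rightarrow\beta\in vQ_+.$$
By Lemma 3.6, this means exactly that $[M]\in A_{w,v}$. The determinantial module $M(w\lambda,v\lambda)$ is the self-dual simple module with class $D_\lambda$.

**(F3)** [KKOP1, KKOP2] The localization $\widetilde{\mathscr C}_{w,v}$ is abelian with biexact tensor product. The functor $\Phi:\mathscr C_{w,v}\to\widetilde{\mathscr C}_{w,v}$ is exact and monoidal, and preserves simplicity. The objects $C_\lambda=\Phi M(w\lambda,v\lambda)$ are invertible, and every object has the form $C_\lambda^{-1}\otimes\Phi M$. The Grothendieck ring is the localization of $K(\mathscr C_{w,v})$ at the $D_\lambda$.

**(F4)** [KKOP1, KKOP2] The category $\widetilde{\mathscr C}_w=\widetilde{\mathscr C}_{w,e}$ is rigid. In this case $\Phi$ extends to an exact monoidal functor $\mathsf Q_w$ on $R$-gmod, which sends simple modules to simple objects or zero. The self-dual simple modules that survive are those indexed by the Demazure crystal $\mathscr B_w(\infty)$.

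**(F5)** [KKOP3] Every object of $\widetilde{\mathscr C}_{w,v}$ has a right dual.

### 6.2. Rigidity and the twist

**Theorem 6.1.** *The category $\widetilde{\mathscr C}_{w,v}$ is rigid, and*
$$\mathbb Q(q)\otimes_{\mathbb Z[q^{\pm1}]}K(\widetilde{\mathscr C}_{w,v})=\mathbf A_q[\mathring X_w^v].$$
*For every simple object $X$, the left dual ${}^\vee X$ satisfies $[{}^\vee X]\doteq\eta_{w,v}([X])$.*

We first show that $\mathbf B^R$ is admissible. Then we use Theorem 5.1 to construct evaluation morphisms. For fixed $\lambda$, write $M_x=M(x\lambda,\lambda)$.

**Lemma 6.2.** *The algebra $R^\lambda(\lambda-x\lambda)$ is a matrix algebra with simple module $M_x$. If $Z$ is an $R^\lambda$-module with $[Z]=r_e(c)$ and $c\in S_\lambda$, then*
$$e(*,\lambda-x\lambda)Z\simeq Z_x\otimes M_x,\qquad[Z_x]=r_x(c).$$
*If $Z$ is simple and $Z_x\ne0$, there is a surjection $Z_x\circ M_x\to Z$.*

*Proof.* By (F2), $M_x$ is the only simple module up to shift, and it is absolutely simple [KL]. Applying divided powers of the $F_i$ to the trivial module gives a projective module of class $u_{x\lambda}$, which is the class of $M_x$. So $M_x$ is projective, and the algebra is a matrix algebra.

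The second tensor factor acts on $e(*,\lambda-x\lambda)Z$ through this algebra, which gives the decomposition. The class of $Z_x$ follows from $c(yy'u_\lambda)=c(yu_{x\lambda})\,c_{x\lambda}(y'u_\lambda)$ for $y'$ of weight $x\lambda-\lambda$. The last assertion is Frobenius reciprocity. ∎

**Proposition 6.3.** *The basis $\mathbf B^R$ is admissible.*

*Proof.* Lemma 3.3 treats the maps $r_x$. Since $w$ is arbitrary, it remains to treat $l_w$. In this proof we take $v=e$.

By [KO, Theorem 5.19], there is an algebra homomorphism $\gamma:A\to\widetilde A_{w,e}$ with
$$\gamma(r_e(c))\doteq D_\lambda^{-1}l_w(c)$$
for homogeneous $c\in S_\lambda$. Its kernel is spanned by the dual canonical basis elements indexed outside $\mathscr B_w(\infty)$. The ring $K(\mathscr C_{w,e})$ spans the quantum unipotent subgroup $A_w$ [KKOP0], so $K(\widetilde{\mathscr C}_w)$ spans $\widetilde A_{w,e}$.

We compare $\gamma$ with duality. This comparison is due to Ishibashi–Oya [IO], and we include a proof. Taking left duals and applying $\sigma'$ both reverse products and invert $q$. So
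$$\gamma'([M])=\sigma'([{}^\vee\mathsf Q_wM])$$
defines another $\mathbb Q(q)$-algebra homomorphism $A\to\widetilde A_{w,e}$.

Let $L(i)$ be the simple module of weight $-\alpha_i$. If $s_i\not\le w$, both $\gamma$ and $\gamma'$ kill $[L(i)]$. Otherwise Lemma 6.2 gives a surjection
$$M(w\varpi_i,s_i\varpi_i)\circ L(i)\to M(w\varpi_i,\varpi_i).$$
By (F4), it identifies ${}^\vee\mathsf Q_wL(i)$ with a shift of $C_{\varpi_i}^{-1}\otimes\Phi M(w\varpi_i,s_i\varpi_i)$. Since $\sigma'$ fixes classes of simple objects up to powers of $q$, we get $\gamma'([L(i)])\doteq\gamma([L(i)])$. The elements $[L(i)]$ generate $A$. Hence on each weight space $\gamma'$ and $\gamma$ differ by a power of $q$.

Now let $b\in\mathbf B^R(\lambda)$ and $r_e(b)=[Z]$. Then
$$l_w(b)\doteq[C_\lambda\otimes{}^\vee\mathsf Q_wZ],$$
which is zero or the class of a simple object. It lies in $A_w$. So if it is nonzero, it equals $q^m[Y]$ for a self-dual simple $Y\in\mathscr C_{w,e}$.

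The values of $b$ on the vectors $f_{\nu_1}\cdots f_{\nu_n}u_\lambda$ are bar-invariant. Each $e_{i_1}\cdots e_{i_k}u_{w\lambda}$ is a combination of these vectors with bar-invariant coefficients. Thus $\sigma$ fixes $l_w(b)$, and $m=0$.

Finally, fix a weight, and let $d$ be the number of elements of $\mathscr B_w(\infty)$ of that weight. By (F4), exactly $d$ elements of $\mathbf B^R$ of that weight have nonzero image under $\gamma$. Their images span a space of dimension $d$, so they are linearly independent. This gives the injectivity required of $l_w$. ∎

**Proposition 6.4.** *Let $X\in\mathscr C_{w,v}$ be self-dual and simple. There are $\lambda\in P_+$, a self-dual simple $Y\in\mathscr C_{w,v}$, and homomorphisms*
$$Y\circ X\twoheadrightarrow M(w\lambda,v\lambda)\hookrightarrow X\circ Y,$$
*such that $\eta_{w,v}([X])\doteq D_\lambda^{-1}[Y]$.*

*Proof.* Apply Theorem 5.1(3) to $\mathbf B^R$. We obtain $\hat b\in\mathbf B^R(\lambda)$ with
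$$r_e(\hat b)=[Z],\qquad r_v(\hat b)=[X],\qquad l_w(\hat b)=[Y].$$
Here $Z$ is a simple $R^\lambda(\beta)$-module for some $\beta$, and $Y\in\mathscr C_{w,v}$ is self-dual and simple. The formula for the twist is Theorem 5.1(2).

Consider $N=\operatorname{Hom}_{R(\beta)}(Z,e(*,\beta)M_w)$, with homomorphisms of all degrees. It is a module over $R(\lambda-w\lambda-\beta)$. By adjunction and the semisimplicity in Lemma 6.2,
$$\dim e(\nu)N=\dim\operatorname{Hom}(F_{\nu_1}\cdots F_{\nu_n}Z,M_w)=l_w(\hat b)(f_{\nu_1}\cdots f_{\nu_n})\big|_{q=1}.$$
So $N$ and $Y$ have the same ungraded character, and $N$ is a shift of $Y$. Evaluation gives a surjection $Y\circ Z\to M_w$.

Lemma 6.2 gives a surjection $X\circ M_v\to Z$, and therefore a surjection $Y\circ X\circ M_v\to M_w$. By Frobenius reciprocity and Lemma 6.2, this yields a nonzero map
$$(Y\circ X)\otimes M_v\to e(*,\lambda-v\lambda)M_w\simeq M(w\lambda,v\lambda)\otimes M_v .$$
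Since $M_v$ is absolutely simple, we obtain a nonzero map $Y\circ X\to M(w\lambda,v\lambda)$. It is onto because the target is simple. Its contragredient dual is the required injection. ∎

**Lemma 6.5.** *Let $\mathcal T$ be an abelian monoidal category with biexact tensor product, in which every object has finite length and a right dual. Suppose that for each simple $X$ there are simple objects $Y,Y_1$ and nonzero morphisms*
$$Y\otimes X\to\mathbf 1,\qquad\mathbf 1\to X\otimes Y_1 .$$
*Then $X\simeq Y^\vee$, and $\mathcal T$ is rigid.*

*Proof.* We have natural isomorphisms
$$\operatorname{Hom}(Y\otimes T,T')\simeq\operatorname{Hom}(T,Y^\vee\otimes T'),\qquad\operatorname{Hom}(T\otimes Y^\vee,T')\simeq\operatorname{Hom}(T,T'\otimes Y).\tag{6.1}$$
They show that $Y\mapsto Y^\vee$ is fully faithful. The first shows that it turns cokernels into kernels, and the second that it turns kernels into cokernels.

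The given morphisms correspond to nonzero morphisms $Y_1^\vee\to X\to Y^\vee$. As $X$ is simple, the first is an epimorphism and the second is a monomorphism. Their composite is nonzero, so it is dual to a nonzero morphism $Y\to Y_1$, which is an isomorphism. Hence $X\simeq Y^\vee$.

It remains to check the standard fact that an extension of right duals is a right dual. The adjoint functors in (6.1) are exact, so they give bijections
$$\operatorname{Ext}^1(Y',Y'')\xrightarrow{\ a\ }\operatorname{Ext}^1(\mathbf 1,Y'^\vee\otimes Y'')\xleftarrow{\ a'\ }\operatorname{Ext}^1(Y''^\vee,Y'^\vee).$$
Explicitly, $a(\zeta)$ is the pullback of $Y'^\vee\otimes\zeta$ by $\operatorname{coev}_{Y'}$, and $a'(\xi)$ is the pullback of $\xi\otimes Y''$ by $\operatorname{coev}_{Y''}$.

Let $\zeta$ be an extension $0\to Y''\to T\to Y'\to0$. The subobject
$$N=Y'^\vee\otimes T+T^\vee\otimes Y''\subset T^\vee\otimes T$$
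is an extension of $(Y'^\vee\otimes Y')\oplus(Y''^\vee\otimes Y'')$ by $Y'^\vee\otimes Y''$. Its class is $(Y'^\vee\otimes\zeta,\ \zeta^\vee\otimes Y'')$. By the definition of dual morphisms, $\operatorname{coev}_T$ factors through $N$ and lifts $(\operatorname{coev}_{Y'},\operatorname{coev}_{Y''})$. Therefore $a(\zeta)+a'(\zeta^\vee)=0$, and $\zeta\mapsto\zeta^\vee$ is bijective.

By induction on length, every object is a right dual. Equivalently, every object has a left dual. ∎

*Proof of Theorem 6.1.* By Proposition 6.3, $A_{w,v}$ is spanned by classes of simple modules. By Lemma 3.6, these are the simple modules of $\mathscr C_{w,v}$. The description of the Grothendieck ring now follows from (F3) and Theorem 4.4.

By (F3), all objects have finite length, and each simple object is a shift of some $\widetilde X=C_\mu^{-1}\otimes\Phi X$ with $X$ self-dual and simple. Take $\lambda$ and $Y$ as in Proposition 6.4. Up to shifts, we obtain nonzero morphisms
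$$(C_\lambda^{-1}\otimes\Phi Y\otimes C_\mu)\otimes\widetilde X\to\mathbf 1,\qquad\mathbf 1\to\widetilde X\otimes(\Phi Y\otimes C_\lambda^{-1}\otimes C_\mu).$$
The objects in parentheses are simple. By (F5) and Lemma 6.5, the category is rigid, and
$$[{}^\vee\widetilde X]\doteq D_\lambda^{-1}[Y]D_\mu\doteq\eta_{w,v}(D_\mu^{-1}[X]).\qquad∎$$
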